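\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{lma}[thm]{Lemma}

\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\Dom}{\mathit{Dom}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hi}{\mathcal{H}}

\title{Gradient flow for the Boltzmann entropy on time-dependent metric measure spaces via a Cauchy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a time-dependent metric measure space with CD$(K,\infty)$ time slices, Kopfer showed that the discrete variational scheme for the entropy converges to a unique dynamic gradient flow. For RCD$(K,\infty)$ slices she identified this flow with the forward adjoint heat flow. We give a short proof of these results. A single inequality bounds the total variation distance of two curves by their defects in an energy balance with a time lag. It yields convergence of the scheme, the energy dissipation equality and uniqueness, without variational interpolation and without compactness in the space of measures. The convergence improves from weak convergence to convergence in total variation, uniformly in time.
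\end{abstract}

\tableofcontents

\section{Introduction}
Two variational principles produce the heat equation on $\mathbb R^n$. One is steepest descent of the Dirichlet energy in $L^2$. The other, found by Jordan, Kinderlehrer and Otto \cite{jko} through a time-discrete scheme, is steepest descent of the Boltzmann entropy for the $L^2$-Kantorovich distance. Both make sense on metric measure spaces. Under the CD$(K,\infty)$ condition of Lott--Villani \cite{lv} and Sturm \cite{sturm2006}, Gigli \cite{gigli} constructed the entropy flow and proved its uniqueness, and Ambrosio, Gigli and Savar\'e \cite{agscalc} showed that the two flows agree.

Sturm's super-Ricci flows \cite{sturm2018} raise the same questions for spaces whose metric and measure change in time. Kopfer and Sturm \cite{ks} constructed the heat flow and its adjoint in this setting, and Kopfer \cite{kopfer} obtained both as dynamic gradient flows. We reprove her four theorems under the same hypotheses, and keep the letters she gave them. The new argument concerns the entropy, that is, Theorems A and B.

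Our data are
\begin{itemize}
\item complete, separable, geodesic metrics $(d_t)_{t\in[0,T]}$ on a set $X$,
\item measures $m_t=e^{-f_t}m$, with a Borel probability measure $m$ and bounded Borel functions $f_t$,
\end{itemize}
subject to
\begin{equation}\label{lip}
d_t(x,y)\le e^{L|t-s|}d_s(x,y),\qquad |f_t(x)-f_s(x)|\le L^*|t-s|.
\end{equation}
We extend $d_t$ and $f_t$ constantly to $t<0$ and to $t>T$.

\subsubsection*{Dynamic gradient flow of the entropy}
Let $\mathcal P_2(X)$ be the set of probability measures with finite second moment, $W_t$ the $L^2$-Kantorovich distance of $d_t$, and $\|\mu-\nu\|=|\mu-\nu|(X)$ the total variation distance. On $\mathcal P_2(X)$ put $S_t(\mu)=\int\rho\log\rho\,dm_t$ if $\mu=\rho m_t$, and $S_t(\mu)=\infty$ if there is no density. The set $\Dom(S)=\{S_t<\infty\}$ does not depend on $t$. The space $(X,d_t,m_t)$ satisfies CD$(K,\infty)$ if any $\mu,\nu\in\Dom(S)$ are joined by a $W_t$-geodesic $(\nu_a)_{a\in[0,1]}$ with
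\begin{equation}\label{cd}
S_t(\nu_a)\le(1-a)S_t(\mu)+aS_t(\nu)-\frac K2a(1-a)W_t^2(\mu,\nu).
\end{equation}
Given $\mu_0\in\Dom(S)$ and a step size $h\in(0,1]$, set $t_n=nh$ and
\begin{equation}\label{scheme}
\mu^h_0=\mu_0,\qquad\mu^h_n=\arg\min_\nu\Big\{S_{t_n}(\nu)+\frac1{2h}W_{t_n}^2(\mu^h_{n-1},\nu)\Big\},\qquad\bar\mu^h_t=\mu^h_{\lceil t/h\rceil}.
\end{equation}
The metric speed and the slope in the next statement are recalled in Section \ref{secpre}.

\begin{thma}
Assume that every $(X,d_t,m_t)$ satisfies CD$(K,\infty)$, and let $\mu_0\in\Dom(S)$. The scheme \eqref{scheme} is well defined, and there is a curve $(\mu_t)\in\AC^2([0,T];\mathcal P_2(X))$ starting in $\mu_0$ with
\[
\lim_{h\to0}\ \sup_{t\in[0,T]}\|\bar\mu^h_t-\mu_t\|=0.
\]
For every $t\in[0,T]$,
\begin{equation}\label{ede}
S_t(\mu_t)+\frac12\int_0^t|\dot\mu_r|_r^2\,dr+\frac12\int_0^t|\nabla_rS_r|^2(\mu_r)\,dr=S_0(\mu_0)+\int_0^t(\partial_rS_r)(\mu_r)\,dr.
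\end{equation}
No other absolutely continuous curve starting in $\mu_0$ satisfies \eqref{ede} for all $t$, even with ``$\le$'' in place of ``$=$''.
\end{thma}

In \cite{kopfer} the convergence is weak. The idea of our proof is to replace speed and slope in \eqref{ede} by difference quotients at a scale $\delta$ much larger than $h$. The resulting defect $J^\delta$ makes sense for step curves. It is almost nonnegative on all curves by a telescoping argument, and almost nonpositive on discrete solutions. It is also strongly convex under linear interpolation of measures. Evaluating it at the midpoint of two discrete solutions shows that they are close.

\subsubsection*{Dynamic gradient flow of Cheeger's energy}
Let $\lip_tu(x)=\limsup_{y\to x}|u(x)-u(y)|/d_t(x,y)$. Cheeger's energy of $u\in L^2(X,m)$ is
\[
\Ch_t(u)=\frac12\inf\Big\{\liminf_{n}\int(\lip_tu_n)^2\,dm_t\ \Big|\ u_n\text{ Lipschitz},\ u_n\to u\text{ in }L^2\Big\}.
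\]
We write $D_t^-$ for the subdifferential with respect to $\langle u,w\rangle_t=\int uw\,dm_t$.

\begin{thmc}
For $u_0\in\Dom(\Ch)$ there is exactly one absolutely continuous curve $(u_t)$ in $L^2(X,m)$ which starts in $u_0$, stays in $\Dom(\Ch)$, and satisfies $\partial_tu_t\in-D^-_t\Ch_t(u_t)$ for a.e.\ $t$. It is the uniform limit of the implicit Euler scheme.
\end{thmc}

\subsubsection*{Heat flows on time-dependent metric measure spaces}
For the last two theorems assume in addition that
\begin{equation}\label{hil}
\text{every $\Ch_t$ is a quadratic form, and }\ |f_t(x)-f_t(y)|\le Cd_t(x,y).
\end{equation}
Let $\Delta_t$ be the generator of the Dirichlet form $\E_t=2\Ch_t$. Solutions are understood in the weak sense of Section \ref{secheat}.

\begin{thmb}
Assume \eqref{hil} and that every $(X,d_t,m_t)$ satisfies CD$(K,\infty)$, hence RCD$(K,\infty)$. A curve $(\mu_t)$ starting in $\mu_0=\rho_0m_0\in\mathcal P_2(X)$ with $\rho_0\in L^2(X,m)$ is the gradient flow of Theorem A if and only if $\mu_t=\rho_tm_t$ and
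\[
\partial_t\rho_t=\Delta_t\rho_t+\rho_t\,\partial_tf_t.
\]
\end{thmb}

\begin{thmd}
Assume \eqref{hil}. A curve $(u_t)$ starting in $u_0\in\Dom(\Ch)$ is the gradient flow of Theorem C if and only if $\partial_tu_t=\Delta_tu_t$.
\end{thmd}

\subsubsection*{Related work}
The proof of Theorem A in \cite{kopfer} has four parts:
\begin{itemize}
\item a time-dependent version of De Giorgi's variational interpolation,
\item compactness arguments based on the Arzel\`a--Ascoli, Prokhorov and Dunford--Pettis theorems,
\item weak lower semicontinuity of the slope, through the approximation by good plans from \cite{gigli},
\item a chain rule, proved by reparametrization and a Sobolev regularity lemma.
\end{itemize}
We use none of them. The identification in \cite{kopfer} relies also on a dual formula for dynamic distances from \cite{ks}, and on the equality of squared slope and Fisher information from \cite{agscalc}. We need only static Kantorovich duality and one half of that equality, which we prove. Time-dependent functionals on a fixed space are studied in \cite{rms,fv}, and recently, again by variational interpolation, in \cite{gpt}.

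Several ideas are borrowed. Convexity of the squared slope, and uniqueness by passing to the midpoint of two flows, are due to Gigli \cite{gigli}. The proof of Proposition \ref{slope}(2) is his, see also \cite{gigli2}. The description of the slope by Moreau--Yosida quotients comes from \cite[Section 3.1]{ags}, and Flei{\ss}ner \cite{fleissner} used these quotients to pass to the limit in minimizing movements. The splitting in Proposition \ref{slope}(3) is in the spirit of the Brezis--Lieb lemma \cite{bl}. Our contribution is Proposition \ref{compare}, which makes Gigli's midpoint argument quantitative and applicable to discrete solutions. We have not found it in the literature, even for static spaces.

Theorem B is deduced from uniqueness by the strategy of \cite{gko,agscalc,kopfer}, including Kuwada's lemma. Theorem C is proved by the classical comparison of two step sizes, as in \cite{nsv,kopfer}, and we claim no new idea there.

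\subsubsection*{Organization of the article}
Section \ref{secpre} fixes notation and lists the standard facts we use. Theorem A is proved in Section \ref{secent}, Theorem C in Section \ref{secch}, and Theorems B and D in Section \ref{secheat}.

\section{Dynamic gradient flows in the Kantorovich space}\label{secpre}
Constants $C$ may depend on the data and on the initial value. They never depend on step sizes or on the parameters $\delta$ and $\tau$ introduced below.

\subsubsection*{Distance and entropy}
We recall from \cite{ags,villani} that optimal couplings exist and that $W_t^2$ is jointly convex under linear interpolation. Moreover $W_t$ and $S_t$ are lower semicontinuous under weak convergence, hence under convergence in $W_t$ or in total variation. By \eqref{lip},
\[
W_t\le e^{L|t-s|}W_s,\qquad S_t(\mu)=\Ent(\mu)+\int f_t\,d\mu,
\]
where $\Ent(\mu)=\Ent(\mu|m)\ge0$ is the relative entropy. If $\mu^1,\mu^2\in\Dom(S)$ and $\mu=\frac12(\mu^1+\mu^2)$, then
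\begin{equation}\label{mid}
\frac12\sum_{i=1}^2S_t(\mu^i)-S_t(\mu)=\frac12\sum_{i=1}^2\Ent(\mu^i|\mu)\ge\frac18\|\mu^1-\mu^2\|^2
\end{equation}
by Pinsker's inequality $\Ent(\nu|\mu)\ge\frac12\|\nu-\mu\|^2$.

Let $\dot f_t(x)$ be the time derivative of $f$ where it exists, and $0$ elsewhere. For a.e.\ $t$ it exists $m$-a.e. At those times $(\partial_tS_t)(\mu)=\int\dot f_t\,d\mu$ for all $\mu\in\Dom(S)$, and we take this formula as the definition at all times. Note that $|\dot f|\le L^*$.

\subsubsection*{The metric speed and the slope}
Let $(\mu_t)$ be absolutely continuous for one, hence every, $W_q$. For fixed $q$ its $W_q$-metric derivative exists a.e., and the integral of this derivative bounds the $W_q$-distance \cite[Theorem 1.1.2]{ags}. Letting $q$ run through the rationals and using \eqref{lip}, we see that
\[
|\dot\mu_t|_t:=\lim_{s\to t}\frac{W_t(\mu_s,\mu_t)}{|s-t|}
\]
exists for a.e.\ $t$. Taking $q=s$ gives
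\begin{equation}\label{speed}
W_s(\mu_s,\mu_t)\le e^{L(t-s)}\int_s^t|\dot\mu_r|_r\,dr\qquad(s<t).
\end{equation}
The slope at $\mu\in\Dom(S)$ is $|\nabla_tS_t|(\mu)=\limsup_{\nu\to\mu}[S_t(\mu)-S_t(\nu)]^+/W_t(\mu,\nu)$.

\begin{Def}
For an absolutely continuous curve $(\mu_t)$ in $\Dom(S)$ put
\[
J_\tau(\mu)=S_\tau(\mu_\tau)-S_0(\mu_0)+\int_0^\tau\Big[\frac12|\dot\mu_t|_t^2+\frac12|\nabla_tS_t|^2(\mu_t)-(\partial_tS_t)(\mu_t)\Big]dt.
\]
The curve is a \emph{dynamic EDI-gradient flow} if $J_\tau(\mu)\le0$ for all $\tau\in[0,T]$. It is a \emph{dynamic EDE-gradient flow} if $J_\tau(\mu)=0$ for all $\tau\in[0,T]$.
\end{Def}

\section{Dynamic gradient flow of the entropy}\label{secent}
In this section \eqref{cd} holds for every $t$. We put $\kappa=\max\{-K,0\}$ and $U(z)=z\log z$.

\subsection{The slope at a fixed scale}
For $\delta>0$ and $\mu,\nu\in\Dom(S)$ define
\begin{equation}\label{G}
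\begin{aligned}
c^\delta_t(\mu,\nu)&=\frac{1+\kappa\delta}{2\delta^2}\,W_t^2(\mu,\nu),\\
G^\delta_t(\mu)&=\sup_{\nu\in\Dom(S)}\Big\{\frac{S_t(\mu)-S_t(\nu)}\delta-c^\delta_t(\mu,\nu)\Big\}.
\end{aligned}
\end{equation}
The curvature bound is used only in the first item of the next proposition.

\begin{Prop}\label{slope}
\begin{enumerate}
\item As $\delta$ decreases to $0$, $G^\delta_t(\mu)$ increases to $\frac12|\nabla_tS_t|^2(\mu)$.
\item $G^\delta_t\big(\frac12(\mu^1+\mu^2)\big)\le\frac12G^\delta_t(\mu^1)+\frac12G^\delta_t(\mu^2)$.
\item $G^\delta_t$ is lower semicontinuous on $\Dom(S)$ with respect to total variation.
\item If $\Ent(\mu)\le M$, then $0\le G^\delta_t(\mu)\le C/\delta$ and $|G^\delta_t(\mu)-G^\delta_s(\mu)|\le C|t-s|/\delta$, where $C$ depends on $M$.
\end{enumerate}
\end{Prop}

\begin{proof}
In (1)--(3) the time is fixed and we omit it.

(1) Let $\nu\in\Dom(S)$, $w=W(\mu,\nu)$ and $a\in(0,1)$. The geodesic in \eqref{cd} satisfies
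\[
W(\mu,\nu_a)=aw,\qquad\frac{S(\mu)-S(\nu_a)}a\ge S(\mu)-S(\nu)-\frac\kappa2(1-a)w^2.
\]
Hence the bracket in \eqref{G} for $(a\delta,\nu_a)$ is at least the bracket for $(\delta,\nu)$, and $G^{a\delta}\ge G^\delta$.

Let $g=|\nabla S|(\mu)$ and $G=\sup_\delta G^\delta(\mu)$. Letting $a\to0$ gives $S(\mu)-S(\nu)\le gw+\frac\kappa2w^2$. So the bracket is at most $gw/\delta-w^2/(2\delta^2)\le g^2/2$, and $G\le g^2/2$. Conversely, $S(\mu)-S(\nu)\le\delta G+w^2/(2\delta)+\frac\kappa2w^2$ for all $\delta$. Optimizing in $\delta$ bounds the right side by $\sqrt{2G}\,w+\frac\kappa2w^2$, so $g\le\sqrt{2G}$.

(2) Let $\mu=\frac12(\mu^1+\mu^2)$ and $\nu\in\Dom(S)$, with optimal coupling $\gamma$. Put $\theta_i=d\mu^i/d\mu$. The plan $\theta_i(x)\gamma(dx,dy)$ couples $\mu^i$ with some measure $\nu^i$. Since $\theta_1+\theta_2=2$, we have $\nu=\frac12(\nu^1+\nu^2)$, hence $\nu^i\in\Dom(S)$, and
\[
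\frac12\sum_iW^2(\mu^i,\nu^i)\le W^2(\mu,\nu).
\]
The density $d\nu^i/d\nu$ is the conditional expectation of $\theta_i(x)$ given $y$ under $\gamma$. By Jensen's inequality, $\Ent(\nu^i|\nu)\le\Ent(\mu^i|\mu)$. The identity in \eqref{mid} turns this into
\[
S(\mu)-S(\nu)\le\frac12\sum_i\big(S(\mu^i)-S(\nu^i)\big).
\]
The two displays imply the claim.

(3) Let $\mu_n=\rho_nm_t$ converge to $\mu=\rho m_t$ in total variation. Let $\nu=\sigma m_t\in\Dom(S)$, and let $\gamma$ be an optimal coupling of $\mu$ and $\nu$. We move the common part $\alpha_n=\min\{\rho_n,\rho\}$ along $\gamma$ and leave the rest $r_n=\rho_n-\alpha_n$ in place. Precisely, the plan $(\alpha_n/\rho)(x)\,\gamma\le\gamma$ has marginals $\alpha_nm_t$ and $\beta_nm_t$ with $\beta_n\le\sigma$, and we set $\nu_n=(\beta_n+r_n)m_t$. Then
\[
\nu_n\in\Dom(S),\qquad W(\mu_n,\nu_n)\le W(\mu,\nu).
\]
The nonnegative functions $r_n$, $\rho-\alpha_n$ and $\sigma-\beta_n$ all have integral $\frac12\|\mu_n-\mu\|$, so they tend to $0$ in $L^1(m_t)$. From $\log(1+z)\le\sqrt z$ we get $0\le U(p+q)-U(p)-U(q)\le2\sqrt{pq}$ for $p,q\ge0$. Therefore
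\[
S(\mu_n)-S(\nu_n)\ge\int\big[U(\alpha_n)-U(\beta_n)-2\sqrt{\beta_nr_n}\big]dm_t\ \longrightarrow\ S(\mu)-S(\nu).
\]
Here we used Cauchy--Schwarz for the last term, and dominated convergence with $|U(\alpha_n)|\le1+|U(\rho)|$ and $|U(\beta_n)|\le1+|U(\sigma)|$. Thus $\liminf_nG^\delta(\mu_n)$ is at least the bracket in \eqref{G}, for every $\nu$.

(4) The bracket vanishes at $\nu=\mu$, and $S_t(\mu)-S_t(\nu)\le C$. This gives the first claim, and shows that only measures with $c^\delta_t(\mu,\nu)\le C/\delta$ matter in the supremum. For these, replacing $t$ by $s$ changes the bracket by at most $C|t-s|/\delta$, by \eqref{lip}. Exchanging $s$ and $t$ completes the proof.
\end{proof}

\subsection{Comparison of two curves}
Fix $\mu_0\in\Dom(S)$. For $M>0$, $\delta\in(0,1]$ and $\tau\in(0,T]$, let $\mathcal C(M,\delta,\tau)$ be the set of curves $\nu\colon[0,\infty)\to\Dom(S)$ which are $W_0$-continuous except at finitely many times, are constant on $[\tau,\infty)$, and satisfy
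\[
\Ent(\nu_t)\le M\quad\text{for all }t,\qquad W_0^2(\nu_t,\mu_0)\le M\delta\quad\text{for }t\le\delta.
\]
This set is closed under taking midpoints $\frac12(\nu_t+\nu_t')$. On it we define
\[
J^\delta_\tau(\nu)=S_\tau(\nu_\tau)-S_0(\mu_0)+\int_0^\tau\Big[G^\delta_t(\nu_t)+c^\delta_t(\nu_t,\nu_{t+\delta})-(\partial_tS_t)(\nu_t)\Big]dt.
\]
The integrand is measurable. Indeed, $S_t(\nu_t)$, and hence the supremum $G^\delta_t(\nu_t)$, is lower semicontinuous in $t$ wherever the curve is continuous.

\begin{Prop}\label{compare}
For each $M$ there is a function $\omega$, independent of $\tau$, with $\omega(\delta)\to0$ as $\delta\to0$, such that
\[
\frac14\|\nu_\tau-\nu'_\tau\|^2\le J^\delta_\tau(\nu)+J^\delta_\tau(\nu')+\omega(\delta)\qquad\text{for all }\nu,\nu'\in\mathcal C(M,\delta,\tau).
\]
\end{Prop}

\begin{proof}
By \eqref{mid}, Proposition \ref{slope}(2), convexity of $W_t^2$ and linearity of $\partial_tS_t$,
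\[
J^\delta_\tau\Big(\frac{\nu+\nu'}2\Big)\le\frac12J^\delta_\tau(\nu)+\frac12J^\delta_\tau(\nu')-\frac18\|\nu_\tau-\nu_\tau'\|^2.
\]
So it suffices to show that $J^\delta_\tau\ge-\omega(\delta)/2$ on $\mathcal C(M,\delta,\tau)$. We use $\nu_{t+\delta}$ as a competitor in \eqref{G} and shift the time variable:
\begin{align*}
&\int_0^\tau\big[G^\delta_t(\nu_t)+c^\delta_t(\nu_t,\nu_{t+\delta})\big]dt\ \ge\ \frac1\delta\int_0^\tau\big[S_t(\nu_t)-S_t(\nu_{t+\delta})\big]dt\\
&\qquad=\int_0^\tau\!\!\int\frac{f_t-f_{t-\delta}}\delta\,d\nu_t\,dt+\frac1\delta\int_0^\delta S_0(\nu_t)\,dt-\frac1\delta\int_\tau^{\tau+\delta}S_{t-\delta}(\nu_\tau)\,dt.
\end{align*}
With $\eta^\delta_t=|(f_t-f_{t-\delta})/\delta-\dot f_t|$ it follows that
\[
-J^\delta_\tau(\nu)\le L^*\delta+\sup_{W_0^2(\sigma,\mu_0)\le M\delta}\big[S_0(\mu_0)-S_0(\sigma)\big]+\int_0^\tau\!\!\int\eta^\delta_t\,d\nu_t\,dt.
\]
The supremum tends to $0$ with $\delta$ because $S_0$ is lower semicontinuous. By Young's inequality $pq\le U(q)-q+e^p$, the last term is at most
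\[
\inf_{\lambda>0}\ \frac1\lambda\Big[TM+\int_0^T\!\!\int\big(e^{\lambda\eta^\delta_t}-1\big)\,dm\,dt\Big].
\]
This bound does not depend on $\nu$ or $\tau$. It tends to $0$ with $\delta$, since $\eta^\delta\le2L^*$ and $\eta^\delta\to0$ almost everywhere for $dt\otimes m$.
\end{proof}

\subsection{Existence and uniqueness}
Theorem A is the combination of the following two results.

\begin{thm}\label{existence}
Each problem in \eqref{scheme} has a unique minimizer. As $h\to0$, the measures $\bar\mu^h_t$ converge in total variation, uniformly in $t$, to a dynamic EDI-gradient flow in $\AC^2([0,T];\mathcal P_2(X))$ starting in $\mu_0$.
\end{thm}

\begin{proof}
\emph{Step 1: the scheme.} Let $\Psi$ be the functional minimized in \eqref{scheme}. By \eqref{mid} and convexity of $W^2$,
\[
\tfrac18\|\nu-\nu'\|^2\le\tfrac12\Psi(\nu)+\tfrac12\Psi(\nu')-\inf\Psi.
\]
So minimizing sequences converge in total variation, and by lower semicontinuity their common limit is the unique minimizer.

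Put $\underline\mu^h_t=\mu^h_{\lfloor t/h\rfloor}$, and $v^h(t)=W_{t_n}(\mu^h_{n-1},\mu^h_n)/h$ for $t\in[t_{n-1},t_n)$. Let $h\le\delta\le1$. Proposition \ref{slope}(1), the definition \eqref{G} and minimality give
\[
hG^\delta_{t_n}(\mu^h_{n-1})\le hG^h_{t_n}(\mu^h_{n-1})\le S_{t_n}(\mu^h_{n-1})-S_{t_n}(\mu^h_n)-\frac12\int_{t_{n-1}}^{t_n}(v^h)^2\,dt.
\]
Summing over $n\le N$, where $N\le\lceil T/h\rceil$, we obtain
\[
S_{t_N}(\mu^h_N)+\frac12\int_0^{t_N}(v^h)^2\,dt+h\sum_{n=1}^NG^\delta_{t_n}(\mu^h_{n-1})\le S_0(\mu_0)+\int_0^{t_N}(\partial_tS_t)(\underline\mu^h_t)\,dt.
\]
In particular $\Ent(\mu^h_N)+\int_0^{t_N}(v^h)^2\,dt\le C$. Now fix $\tau\in(0,T]$ and let $N$ be $\lfloor\tau/h\rfloor$ or $\lceil\tau/h\rceil$. By Proposition \ref{slope}(4) and $|t_N-\tau|\le h$,
\begin{equation}\label{dedi}
S_\tau(\mu^h_N)+\frac12\int_0^{t_N}(v^h)^2\,dt+\int_0^\tau\big[G^\delta_t-\partial_tS_t\big](\underline\mu^h_t)\,dt\le S_0(\mu_0)+\frac{Ch}\delta.
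\end{equation}
The triangle inequality also gives, for $i\le j$ and $s\in[t_i,t_{i+1}]$,
\begin{equation}\label{tri}
W_s(\mu^h_i,\mu^h_j)\le e^{L(t_j-t_i)}\int_{t_i}^{t_j}v^h\,dt.
\end{equation}

\emph{Step 2: the Cauchy estimate.} Let $\nu^h_t=\underline\mu^h_t$ for $t<\tau$, and $\nu^h_t=\mu^h_N$ for $t\ge\tau$. By \eqref{tri}, $W_0^2(\nu^h_t,\mu_0)\le C(t+h)$. Hence $\nu^h\in\mathcal C(M,\delta,\tau)$ for some $M$ independent of $h$, $\delta$ and $\tau$. For $t<\tau$ we have $\nu^h_t=\mu^h_i$ and $\nu^h_{t+\delta}=\mu^h_j$, with $i\le j\le N$ and $[t_i,t_j]\subset[t-h,t+\delta+h]$. So \eqref{tri}, Cauchy--Schwarz and Fubini's theorem yield
\[
\int_0^\tau W_t^2(\nu^h_t,\nu^h_{t+\delta})\,dt\le e^{6L\delta}(\delta+2h)^2\int_0^{t_N}(v^h)^2\,dt.
\]
Together with \eqref{dedi} this shows
\[
J^\delta_\tau(\nu^h)\le C(\delta+h/\delta).
\]
Take a second step size $k\le h$, and let $N'$ be $\lfloor\tau/k\rfloor$ or $\lceil\tau/k\rceil$. Proposition \ref{compare} with $\delta=\sqrt h$ gives
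\[
\|\mu^h_N-\mu^k_{N'}\|^2\le C\sqrt h+4\omega(\sqrt h).
\]
Thus $\underline\mu^h_\tau$ and $\bar\mu^h_\tau$ converge in total variation, uniformly in $\tau$, to the same probability measure $\mu_\tau$.

\emph{Step 3: the limit.} Along a sequence $h\to0$ the real functions $v^h$ converge weakly in $L^2(0,T)$ to some $v$. By \eqref{tri} and lower semicontinuity, $\Ent(\mu_t)\le C$ and $W_s(\mu_s,\mu_t)\le e^{L(t-s)}\int_s^tv\,dr$ for $s<t$. So $(\mu_t)$ is an $\AC^2$ curve in $\Dom(S)$, and $|\dot\mu_t|_t\le v(t)$ a.e.

Fix $\delta$, and let $h\to0$ in \eqref{dedi} with $N=\lceil\tau/h\rceil$. The first two terms are lower semicontinuous. Proposition \ref{slope}(3) and Fatou's lemma apply to $G^\delta_t$, and dominated convergence applies to $\partial_tS_t$. We get
\[
S_\tau(\mu_\tau)+\int_0^\tau\Big[\frac12|\dot\mu_t|_t^2+G^\delta_t(\mu_t)-(\partial_tS_t)(\mu_t)\Big]dt\le S_0(\mu_0).
\]
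As $\delta\to0$, monotone convergence gives $J_\tau(\mu)\le0$.
\end{proof}

\begin{thm}\label{uniqueness}
At most one dynamic EDI-gradient flow starts in $\mu_0$, and it is a dynamic EDE-gradient flow.
\end{thm}

\begin{proof}
Let $(\mu_t)$ be such a flow, and put $\nu_t=\mu_{\min\{t,\tau\}}$. The inequality $J_t(\mu)\le0$ bounds $\Ent(\mu_t)$ and $\int_0^t|\dot\mu_r|_r^2\,dr$ by a constant. By \eqref{speed}, $\nu\in\mathcal C(M,\delta,\tau)$ for a fixed $M$, and
\[
\int_0^\tau W_t^2(\nu_t,\nu_{t+\delta})\,dt\le e^{2L\delta}\delta^2\int_0^\tau|\dot\mu_t|_t^2\,dt.
\]
With Proposition \ref{slope}(1) this gives $J^\delta_\tau(\nu)\le J_\tau(\mu)+C\delta$. Let $(\mu'_t)$ be another such flow, possibly the same one. Proposition \ref{compare} yields, as $\delta\to0$,
\[
0\le\frac14\|\mu_\tau-\mu'_\tau\|^2\le J_\tau(\mu)+J_\tau(\mu')\le0.
\]
Hence $\mu_\tau=\mu'_\tau$ and $J_\tau(\mu)=0$.
\end{proof}

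\section{Dynamic gradient flow of Cheeger's energy}\label{secch}
The functional $\Ch_t$ is convex and lower semicontinuous on $L^2(X,m_t)$ \cite[Theorem 4.5]{agscalc}. With $|u|^2=\langle u,u\rangle_0$, the definitions and \eqref{lip} give
\begin{equation}\label{chlip}
\Ch_t\le e^{(2L+L^*)|t-s|}\Ch_s,\qquad|\langle u,w\rangle_t-\langle u,w\rangle_s|\le C|t-s|\,|u|\,|w|.
\end{equation}
Only these properties are used in this section, so $m$ may also be $\sigma$-finite.

\begin{proof}[Proof of Theorem C]
Let $u^h_0=u_0$, and let $u^h_n$ minimize $\Ch_{t_n}(u)+\frac1{2h}\int(u-u^h_{n-1})^2\,dm_{t_n}$. Denote the piecewise affine interpolant by $u^h(t)$, and put $\bar u^h(t)=u^h_{\lceil t/h\rceil}$. Comparison with $u^h_{n-1}$ shows that the minimum is at most $e^{Ch}\Ch_{t_{n-1}}(u^h_{n-1})$. Hence $\Ch_0(\bar u^h)$, $\int_0^T|\dot u^h|^2\,dt$ and $|\bar u^h|$ are bounded independently of $h$, and $|u^h-\bar u^h|\le h|\dot u^h|\le C\sqrt h$.

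Minimality says that $-\dot u^h\in D^-_{t_n}\Ch_{t_n}(\bar u^h)$ on $(t_{n-1},t_n)$. By \eqref{chlip}, for $w\in\Dom(\Ch)$,
\begin{equation}\label{el}
\langle\dot u^h,\bar u^h-w\rangle_t+\Ch_t(\bar u^h)\le\Ch_t(w)+C_wh\,(1+|\dot u^h|),
\end{equation}
where $C_w$ depends on $w$ only through a bound for $|w|+\Ch_0(w)$. Take $w=\bar u^k(t)$, exchange $h$ and $k$, and add the two inequalities. Then replace $\bar u^h,\bar u^k$ by $u^h,u^k$. For $e(t)=\int(u^h-u^k)^2\,dm_t$ we obtain
\[
\dot e\le L^*e+C(h+k)\big(1+|\dot u^h|^2+|\dot u^k|^2\big).
\]
By Gronwall's lemma, $e\le C(h+k)$. So $u^h$ and $\bar u^h$ converge uniformly to a curve $u$ with bounded energy, and $\dot u^h\to\dot u$ weakly in $L^2(0,T;L^2)$.

Integrate \eqref{el} over an interval, and let $h\to0$ using Fatou's lemma. Then shrink the interval to a Lebesgue point $t$ of both $\dot u$ and $r\mapsto\Ch_r(u_r)$. This gives $\langle\dot u_t,u_t-w\rangle_t+\Ch_t(u_t)\le\Ch_t(w)$ for all $w$, which is the required inclusion. For the difference of two solutions, monotonicity of the subdifferential gives $\dot e\le L^*e$, and uniqueness follows.
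\end{proof}

\section{The heat equation on time-dependent metric measure spaces}\label{secheat}
Assume \eqref{hil}. We use the basic calculus of \cite[Section 4]{agscalc} and \cite[Section 4]{agsmet}. The space $\F=\Dom(\Ch)$ is a separable Hilbert space. It contains the bounded Lipschitz functions and is dense in $\Hi=L^2(X,m)$. We have $\E_t(u,w)=\int\nabla_tu\cdot\nabla_tw\,dm_t$, where the product obeys the Cauchy--Schwarz inequality and the chain and Leibniz rules. The associated modulus $|\nabla_tu|_*$ vanishes a.e.\ on $\{u=0\}$, and it is at most $\lip_tu$ if $u$ is Lipschitz.

Let $\F_{(0,T)}=L^2(0,T;\F)\cap H^1(0,T;\F^*)$. This space embeds continuously into $C([0,T];\Hi)$, and $C^1([0,T];\F)$ is dense in it \cite[Chapter 1]{lm}.

\begin{Def}
A function $u\in\F_{(0,T)}$ solves the \emph{heat equation} ($\theta=0$) or the \emph{forward adjoint heat equation} ($\theta=1$) if, for all $w\in L^2(0,T;\F)$,
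\[
\int_0^T\langle\partial_tu_t,w_te^{-f_t}\rangle_{\F^*,\F}\,dt=\int_0^T\Big[-\E_t(u_t,w_t)+\theta\int u_tw_t\dot f_t\,dm_t\Big]dt.
\]
\end{Def}

By density it is equivalent to test with $w\in\F_{(0,T)}$, as in \cite{ks,kopfer}. Both equations have the form $\partial_tu_t+a_t(u_t,\cdot)=0$ with $a_t(u,w)=\E_t(u,e^{f_t}w)-\theta\int uw\dot f_t\,dm$. These forms are measurable in $t$ and uniformly bounded on $\F$, and the Leibniz rule gives $a_t(u,u)\ge C^{-1}\|u\|_\F^2-C\|u\|_\Hi^2$. For such forms, Lions' theorem \cite[Chapter 3]{lm} provides exactly one solution in $\F_{(0,T)}$ for each initial value in $\Hi$. This is how the flows are constructed in \cite{ks}.

We also need two standard facts on the Hopf--Lax formula for a complete separable metric $d$,
\[
Q_r\phi(x)=\inf_y\Big\{\phi(y)+\frac{d^2(x,y)}{2r}\Big\},\qquad Q_0\phi=\phi.
\]
First, if $\phi$ is bounded and Lipschitz, then so is $(r,x)\mapsto Q_r\phi(x)$, and for every $x$
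\begin{equation}\label{hj}
\partial_rQ_r\phi(x)+\tfrac12(\lip\,Q_r\phi)^2(x)\le0\qquad\text{for a.e.\ }r>0,
\end{equation}
see \cite[Section 3]{agsdens}. Second, Kantorovich duality \cite[Chapter 5]{villani} states that for any two probability measures
\begin{equation}\label{dual}
\frac{W^2(\mu,\nu)}{2r}=\sup\Big\{\int Q_r\phi\,d\nu-\int\phi\,d\mu\ \Big|\ \phi\text{ bounded and Lipschitz}\Big\}.
\end{equation}

\subsection{Identification of the forward adjoint heat flow with the gradient flow of the entropy}
For nonnegative $\rho\in\F$ let $I_t(\rho)=\int_{\{\rho>0\}}|\nabla_t\rho|_*^2/\rho\,dm_t$ be the Fisher information.

\begin{lma}\label{fisher}
If $(X,d_t,m_t)$ satisfies CD$(K,\infty)$ and $\mu=\rho m_t\in\Dom(S)$ with $\rho\in\F$, then $|\nabla_tS_t|^2(\mu)\le I_t(\rho)$.
\end{lma}

\begin{proof}
We omit $t$ from the notation, except in $m_t$. Suppose first that $\rho=e^\phi$ with $\phi$ Lipschitz. For $\nu\in\Dom(S)$, the inequality $\Ent(\nu|\mu)\ge0$ gives $S(\mu)-S(\nu)\le\int\phi\,d\mu-\int\phi\,d\nu$. Integrating over an optimal coupling, we find
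\[
G^\delta(\mu)\le\int\sup_y\Big\{\frac{\phi(x)-\phi(y)}\delta-\frac{d^2(x,y)}{2\delta^2}\Big\}\,d\mu(x).
\]
The integrand lies between $0$ and $\frac12\Lip(\phi)^2$, and only points with $d(x,y)\le2\delta\,\Lip(\phi)$ contribute to it. So its upper limit as $\delta\to0$ is at most $\frac12(\lip\,\phi)^2(x)$. Fatou's lemma and Proposition \ref{slope}(1) give $|\nabla S|^2(\mu)\le\int(\lip\,\phi)^2\,d\mu$.

In general, assume $I(\rho)<\infty$. By lower semicontinuity and the chain rule,
\[
8\,\Ch(\sqrt\rho)\le\lim_{\varepsilon\to0}8\,\Ch(\sqrt{\rho+\varepsilon})=I(\rho).
\]
Choose Lipschitz functions $g_n\to\sqrt\rho$ in $L^2$ with $\limsup_n4\int(\lip\,g_n)^2\,dm_t\le I(\rho)$. After truncation we may assume $1/n\le g_n\le n$. Fix $x_0\in X$ and put $\rho_n=c_ng_n^2e^{-d(\cdot,x_0)/n}$, with normalizing constants $c_n\to1$. Then $\rho_nm_t\in\Dom(S)$, the function $\log\rho_n$ is Lipschitz, and $\rho_n\to\rho$ in $L^1$. By Proposition \ref{slope}(1) and (3), the slope is lower semicontinuous in total variation. The first case therefore gives
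\[
|\nabla S|^2(\mu)\le\liminf_nc_n\int\big(2\,\lip\,g_n+g_n/n\big)^2\,dm_t\le I(\rho).\qedhere
\]
\end{proof}

\begin{Prop}\label{heat}
Let $(\rho_t)$ solve the forward adjoint heat equation with $\rho_0m_0\in\mathcal P_2(X)$. Then $\mu_t=\rho_tm_t$ is an absolutely continuous curve in $\Dom(S)$, we have $|\dot\mu_t|_t^2\le I_t(\rho_t)$ for a.e.\ $t$, and for every $t$
\begin{equation}\label{diss}
S_t(\mu_t)+\int_0^tI_r(\rho_r)\,dr=S_0(\mu_0)+\int_0^t(\partial_rS_r)(\mu_r)\,dr.
\end{equation}
\end{Prop}

\begin{proof}
Let $\Phi\in C^1(\mathbb R)$ have a Lipschitz derivative, and let $\psi$ be bounded and Lipschitz on $[s,t]\times X$. Every $\rho\in\F_{(0,T)}$ satisfies
\[
\Big[\int\Phi(\rho_r)\psi_r\,dm\Big]_s^t=\int_s^t\Big[\langle\partial_r\rho_r,\Phi'(\rho_r)\psi_r\rangle_{\F^*,\F}+\int\Phi(\rho_r)\,\partial_r\psi_r\,dm\Big]dr.
\]
This is clear for $\rho\in C^1([0,T];\F)$. It extends by density: if $\rho^n\to\rho$ in $\F_{(0,T)}$, then $\Phi'(\rho^n)\psi$ is bounded in $L^2(s,t;\F)$ and converges in $L^2(s,t;\Hi)$, hence weakly in $L^2(s,t;\F)$. For our solution and $\psi=\varphi e^{-f}$ the formula becomes
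\begin{multline}\label{chain}
\Big[\int\Phi(\rho_r)\varphi_r\,dm_r\Big]_s^t=-\int_s^t\E_r\big(\rho_r,\Phi'(\rho_r)\varphi_r\big)\,dr\\
+\int_s^t\!\!\int\Big[\big(\rho_r\Phi'(\rho_r)-\Phi(\rho_r)\big)\varphi_r\dot f_r+\Phi(\rho_r)\,\partial_r\varphi_r\Big]dm_r\,dr.
\end{multline}

We first take $\varphi=1$. With $\Phi(z)=\min\{z,0\}^2$, Gronwall's lemma gives $\rho_t\ge0$. With $\Phi(z)=z$ we see that $\mu_t$ has mass one. Next let $\Phi(z)=U(z+\varepsilon)$ for $z\ge0$, continued affinely to $z<0$. Then
\[
\E_r\big(\rho_r,\Phi'(\rho_r)\big)=\int\frac{|\nabla_r\rho_r|_*^2}{\rho_r+\varepsilon}\,dm_r,\qquad z\Phi'(z)-\Phi(z)=z-\varepsilon\log(z+\varepsilon).
\]
As $\varepsilon\to0$, monotone and dominated convergence yield the identity \eqref{diss} for $\int U(\rho_t)\,dm_t$, which is finite because $\rho_t\in L^2$. In particular $I_r(\rho_r)$ is integrable in $r$.

Finally we follow Kuwada's argument. Take $\Phi(z)=z$ and $\varphi_r=Q_{r-s}\phi$, where $\phi$ is bounded and Lipschitz and $Q$ is formed with the fixed metric $d_s$. By \eqref{hj} and \eqref{lip}, $\partial_r\varphi_r\le-\frac12e^{-2L(t-s)}|\nabla_r\varphi_r|_*^2$ a.e. So \eqref{chain} and Young's inequality give
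\begin{align*}
\int Q_{t-s}\phi\,d\mu_t-\int\phi\,d\mu_s&=\int_s^t\Big[-\E_r(\rho_r,\varphi_r)+\int\partial_r\varphi_r\,d\mu_r\Big]dr\\
&\le\frac12e^{2L(t-s)}\int_s^tI_r(\rho_r)\,dr.
\end{align*}
By \eqref{dual}, $W_s^2(\mu_s,\mu_t)\le e^{2L(t-s)}(t-s)\int_s^tI_r(\rho_r)\,dr$. Hence the curve stays in $\mathcal P_2(X)$, is absolutely continuous, and has the stated speed bound.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $(\rho_t)$ be the solution starting in $\rho_0$. By Lemma \ref{fisher} and Proposition \ref{heat}, $(\rho_tm_t)$ is a dynamic EDI-gradient flow. By Theorem \ref{uniqueness} it is the only one starting in $\mu_0$, and it satisfies \eqref{ede}. This proves both implications.
\end{proof}

\subsection{Identification of the heat flow with the gradient flow of Cheeger's energy}

\begin{proof}[Proof of Theorem D]
The curve constructed in Section \ref{secch} is bounded in $\F$ and has its derivative in $L^2(0,T;\Hi)$. So it belongs to $\F_{(0,T)}$. Since $\Ch_t$ is quadratic, the inclusion $\partial_tu_t\in-D^-_t\Ch_t(u_t)$ means that $\langle\partial_tu_t,w\rangle_t=-\E_t(u_t,w)$ for all $w\in\F$. Thus the gradient flow solves the heat equation. The converse follows because the heat equation has only one solution starting in $u_0$.
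\end{proof}

\begin{thebibliography}{99}

\bibitem{ags} L.~Ambrosio, N.~Gigli, and G.~Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. Birkh\"auser, Basel, 2005.

\bibitem{agsdens} L.~Ambrosio, N.~Gigli, and G.~Savar\'e. Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces. \emph{Rev. Mat. Iberoam.}, 29:969--996, 2013.

\bibitem{agscalc} L.~Ambrosio, N.~Gigli, and G.~Savar\'e. Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below. \emph{Invent. Math.}, 195:289--391, 2014.

\bibitem{agsmet} L.~Ambrosio, N.~Gigli, and G.~Savar\'e. Metric measure spaces with Riemannian Ricci curvature bounded from below. \emph{Duke Math. J.}, 163:1405--1490, 2014.

\bibitem{bl} H.~Brezis and E.~Lieb. A relation between pointwise convergence of functions and convergence of functionals. \emph{Proc. Amer. Math. Soc.}, 88:486--490, 1983.

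\bibitem{fv} L.~Ferreira and J.~Valencia-Guevara. Gradient flows of time-dependent functionals in metric spaces and applications for PDEs. arXiv:1509.04161, 2015.

\bibitem{fleissner} F.~Flei{\ss}ner. $\Gamma$-convergence and relaxations for gradient flows in metric spaces: a minimizing movement approach. arXiv:1603.02822, 2016.

\bibitem{gigli} N.~Gigli. On the heat flow on metric measure spaces: existence, uniqueness and stability. \emph{Calc. Var.}, 39:101--120, 2010.

\bibitem{gigli2} N.~Gigli. De Giorgi and Gromov working together. arXiv:2306.14604, 2023.

\bibitem{gko} N.~Gigli, K.~Kuwada, and S.~Ohta. Heat flow on Alexandrov spaces. \emph{Comm. Pure Appl. Math.}, 66:307--331, 2013.

\bibitem{gpt} G.~G\"otzmann, J.-F.~Pietschmann, and A.~Tribuzio. Perturbed minimizing movements of time-dependent functionals on metric spaces. arXiv:2611.37556, 2026.

\bibitem{jko} R.~Jordan, D.~Kinderlehrer, and F.~Otto. The variational formulation of the Fokker--Planck equation. \emph{SIAM J. Math. Anal.}, 29:1--17, 1998.

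\bibitem{kopfer} E.~Kopfer. Gradient flow for the Boltzmann entropy and Cheeger's energy on time-dependent metric measure spaces. arXiv:1611.09522, 2016.

\bibitem{ks} E.~Kopfer and K.-T.~Sturm. Heat flow on time-dependent metric measure spaces and super-Ricci flows. \emph{Comm. Pure Appl. Math.}, 71:2500--2608, 2018.

\bibitem{lm} J.-L.~Lions and E.~Magenes. \emph{Non-homogeneous boundary value problems and applications, Vol.~I}. Springer, Berlin, 1972.

\bibitem{lv} J.~Lott and C.~Villani. Ricci curvature for metric-measure spaces via optimal transport. \emph{Ann. of Math.}, 169:903--991, 2009.

\bibitem{nsv} R.~Nochetto, G.~Savar\'e, and C.~Verdi. A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations. \emph{Comm. Pure Appl. Math.}, 53:525--589, 2000.

\bibitem{rms} R.~Rossi, A.~Mielke, and G.~Savar\'e. A metric approach to a class of doubly nonlinear evolution equations and applications. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}, 7:97--169, 2008.

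\bibitem{sturm2006} K.-T.~Sturm. On the geometry of metric measure spaces. I. \emph{Acta Math.}, 196:65--131, 2006.

\bibitem{sturm2018} K.-T.~Sturm. Super-Ricci flows for metric measure spaces. \emph{J. Funct. Anal.}, 275:3504--3569, 2018.

\bibitem{villani} C.~Villani. \emph{Optimal transport, old and new}. Springer, Berlin, 2009.

\end{thebibliography}

\end{document}
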